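\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bc}{\bar c}
\newcommand{\bs}{\bar s}
\newcommand{\bu}{\bar u}
\newcommand{\tr}{\operatorname{tr}}

\title{Anti-BRST Symmetry, Double Exactness and the Curci-Ferrari Mass in Perturbative Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perturbative quantum gravity is known to have an anti-BRST symmetry in certain gauges. We determine all such gauges among the covariant two-derivative ones, allowing arbitrary non-linear gauge conditions and ghost interactions. On any Einstein background of dimension $n\geq 3$, and to all orders in the fields, we show that four properties of a gauge are equivalent. It has an anti-BRST symmetry; it has a symmetry rotating antighosts into ghosts; it admits a Curci-Ferrari mass term; and its gauge fixing term is a combined BRST and anti-BRST variation after a redefinition of the antighost. No ansatz is made for the non-linear part of any of these symmetries. It follows that no Faddeev-Popov gauge of this class with a non-zero gauge parameter has an anti-BRST symmetry or a Curci-Ferrari mass, whatever its gauge condition.
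\end{abstract}

Key words: BRST, Anti-BRST, Curci-Ferrari mass, Perturbative quantum gravity

PACS number: 04.60.-m

\section{Introduction}

Gravity, like Yang-Mills theory, has a perturbation expansion only after a gauge has been fixed. The gauge-fixed action retains the BRST symmetry $s$ [1]. It may also have a second odd symmetry $\bs$, the anti-BRST symmetry, in which the antighost takes over the role of the ghost [2,3]. A gauge fixing term that is double exact, meaning of the form $s\bs W$, has both symmetries [4,5].

Gravitational actions with both symmetries were constructed by Delbourgo, Jarvis and Thompson [6]. Faizal [7] considered curved backgrounds and proposed gravitational versions of the Curci-Ferrari gauge and its mass term. He also stated that anti-BRST invariance holds in all linear covariant gauges, whereas double exactness holds only in special gauges. Gibbons, Higuchi and Lima [8] verified anti-BRST invariance in the Landau limit of the de Donder gauge, and Prinz [9] constructed symmetric ghost Lagrangians from particular functionals $W$. These works exhibit actions invariant under given transformations. They do not decide which gauges have the symmetry, since the failure of one set of transformations does not exclude another.

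In Yang-Mills theory, anti-BRST invariance is weaker than double exactness. Baulieu and Thierry-Mieg [4] found a two-parameter family of invariant gauges, which contains the linear gauges as well as the double exact Curci-Ferrari gauges. The latter admit a mass term, at the price of the nilpotency of $s$ and $\bs$ [2,10].

In this paper we will show that for gravity, in covariant two-derivative gauges, anti-BRST invariance, double exactness and the existence of a Curci-Ferrari mass are equivalent. That double exactness implies the other two is the familiar mechanism of [2,4,7]. The new results are the converse statements and the uniqueness of the anti-BRST symmetry. There is a gravitational candidate for the second Yang-Mills parameter, and we will find that it survives through fourth order in the fields but is obstructed at fifth order.

\section{BRST and Anti-BRST Transformations}

We take $n\geq 3$, any signature, and the action
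\begin{equation}
S_{cl}=\int\sqrt{\hat g}\,(\hat R-2\lambda),\qquad \hat g_{ab}=g_{ab}+h_{ab}.
\end{equation}
The background $g_{ab}$ solves the field equations. It defines $\nabla_a$, moves indices, and supplies the measure whenever none is shown. We write $h$ for the trace of $h_{ab}$ and $H$ for the matrix $h^a{}_b$. The ghost $c^a$, antighost $\bc^a$ and Nakanishi-Lautrup field $b^a$ have ghost numbers $1,-1,0$, and parity is ghost number modulo two. Factors of $i$ are absorbed in the fields.

Let $[\,,]$ be the graded Lie bracket of vector fields, and put $u^a=\frac12[c,c]^a=c^b\nabla_bc^a$ and $\bu=\frac12[\bc,\bc]$. We will use five derivations, all acting from the left:
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & h_{ab} & c & \bc & b\\ \hline
s & \pounds_c\,\hat g_{ab} & u & b & 0\\
\bs & \pounds_{\bc}\,\hat g_{ab} & -b+[c,\bc] & \bu & [\bc,b]\\
\tau & 0&0&c&u\\
\bar\tau&0&\bc&0&\bu\\
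\sigma&0&0&0&c
\end{array}
\end{equation}
Evaluating on each field and using the Jacobi identity gives
\begin{equation}\label{alg}
\begin{gathered}
s^2=\bs^2=\{s,\bs\}=0,\qquad [\tau,s]=[\bar\tau,\bs]=0,\qquad \{s,\sigma\}=\tau,\\
[\tau,\bs]=s,\qquad[\bar\tau,s]=\bs,\qquad [\tau,\bar\tau]=N_{gh},
\end{gathered}
\end{equation}
where $N_{gh}$ is the ghost number. The linear parts $s_0,\bs_0,\tau_0,\bar\tau_0$ obey the same relations.

A \emph{local function} is a formal power series in the fields, each order of which is a differential polynomial with smooth coefficients. \emph{Functionals} are integrals of local functions, modulo total divergences. We write $Y^{(N)}$ for the part of order $N$ in the fields, and $O(N)$ for terms of order at least $N$. A \emph{transformation} $X$ assigns to each field a local function with no field-independent term, and it is a \emph{symmetry} of $S$ if $XS=0$. A symmetry is \emph{trivial} if it is a graded antisymmetric combination of the field equations [11].

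The \emph{dimension} of a term is its number of derivatives plus its number of factors $b$. An expression is \emph{covariant} if it is built from the fields and their derivatives by contraction with $g_{ab}$, with constant coefficients.

In a covariant tensor of dimension zero, each ghost is joined by a string of $H$'s to a free index or to another ghost. Since $cH^jc=\bc H^j\bc=0$, we get a \emph{counting rule}: such a tensor with $r$ free indices has ghost number between $-r$ and $r$. In particular, a covariant functional of dimension zero is built from $\tr H^j$ and $\bc H^jc$, so it has ghost number zero and is annihilated by $\tau$ and $\bar\tau$. A covariant functional of dimension one has ghost number between $-3$ and $3$.

We consider the gauge-fixed actions $S=S_{cl}+s\Psi$, where $\Psi$ is any covariant functional of ghost number $-1$ and dimension one with
\begin{equation}\label{psi2}
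\Psi^{(2)}=\int\bc^a\Big(F_a+\frac\alpha2b_a\Big),\qquad F_a=\nabla^bh_{ab}-k\nabla_ah,\qquad k\neq1 .
\end{equation}
We call these gauges \emph{admissible}. Up to normalization, (\ref{psi2}) is the general quadratic term for which flat space propagators exist. The higher terms of $\Psi$ are arbitrary and may contain any number of ghosts. Integration by parts gives
\begin{equation}\label{W2}
\Psi^{(2)}=\bs_0W_2,\qquad W_2=\int\Big[-\frac14(h^{ab}h_{ab}-kh^2)+\frac\alpha2\,\bc\cdot c\Big].
\end{equation}
So $S^{(2)}$ is always invariant under $s_0,\bs_0,\tau_0,\bar\tau_0$. The question is which of these symmetries survive the interactions.

A \emph{change of antighost} is a substitution
\begin{equation}
U:\qquad \bc\to\bc+\Phi,\qquad b\to b+s\Phi,
\end{equation}
where $\Phi=O(2)$ is a covariant vector of dimension zero and ghost number $-1$. These substitutions form a group, commute with $s$, and preserve admissibility. The counting rule gives $\bc\cdot\Phi=0$, and hence $\bc\cdot s_0\Phi=b\cdot\Phi$. So if $\Phi$ has order $N-1$, then
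\begin{equation}\label{shift}
U\Psi=\Psi+\int\Phi\cdot E+O(N+1),\qquad E_a=F_a+\alpha b_a .
\end{equation}

\begin{theorem}
For an admissible gauge the following are equivalent.
\begin{itemize}
\item[(A)] $S$ has an anti-BRST symmetry, that is, a symmetry of ghost number $-1$ with linear part $\bs_0$.
\item[(B)] $S$ has a symmetry of ghost number $2$ with linear part $\tau_0$.
\item[(C)] $S$ admits a Curci-Ferrari mass. That is, there are a functional $I$ and a transformation $\sigma'$ of ghost number $1$ with linear part $\sigma$, such that $(s+m^2\sigma')(S+m^2I)=O(m^4)$.
\item[(D)] There are a change of antighost $U$ and a covariant functional $W$ of dimension zero such that $U\Psi=\bs W$, and hence $US=S_{cl}+s\bs W$.
\end{itemize}
When they hold, every anti-BRST symmetry equals $U^{-1}\bs U$ up to a trivial symmetry, and the invariance in (C) can be made exact in $m^2$.
\end{theorem}

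The transformations in (A), (B) and (C) are not assumed to be covariant or to obey any algebra, and their non-linear terms may contain any number of derivatives. The proof occupies the next three sections.

\section{Free Theory}

In this section $g_{ab}=\eta_{ab}$ is flat, $\lambda=0$, and all coefficients are constant. We call this the \emph{flat model}. Its action is homogeneous of dimension two, and
\begin{equation}
S^{(2)}=S_{cl}^{(2)}+\int\Big(b\cdot F+\frac\alpha2b^2-\bc\cdot Mc\Big),\qquad M_{ab}=\eta_{ab}\Box+(1-2k)\partial_a\partial_b .
\end{equation}
We write $Y\approx0$, and say that $Y$ vanishes weakly, if it is a combination of the field equations of $S^{(2)}$ and their derivatives. The only such equation of dimension one is $E_a=0$.

We use two theorems of Weyl [12]. Every $O(n)$ invariant is a combination of contractions, and the complete contractions of $2r$ indices are linearly independent when $r\leq n$. Since $O(n)$ is reductive, a covariant linear equation that has a solution has a covariant one.

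\subsection{Symmetries}

Let $z^i$ denote the fields, and write the free field equations as $K_{ij}(\partial)z^j=0$. The matrix $K(p)$ is invertible whenever the complex momentum has $p^2\neq0$. Indeed, $M$ is then invertible because $k\neq1$. The divergence of the equation for $h_{ab}$ gives $Mb=0$, so $b=0$. The linearized Einstein equation now makes $h_{ab}$ pure gauge, and $F_a=0$ makes it vanish. As $p^2$ is irreducible for $n\geq3$, there is a polynomial matrix $K'$ with $K'K=KK'=(p^2)^q$ for some $q$.

It follows that, for local functions $f$ of order $j\geq2$,
\begin{equation}\label{box}
\Box f\approx0\quad\Longrightarrow\quad f\approx0 .
\end{equation}
To see this, note that the linear functions modulo field equations form a $\mathbb C[p]$-module $V$, the cokernel of $K$. Multiplication by $K'$ embeds $V$ in a free module over $\mathbb C[p]/((p^2)^q)$. Therefore $V^{\otimes j}$ embeds in a module with a finite filtration whose quotients are free over
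\[
\mathbb C[p_1,\dots,p_j]/(p_1^2,\dots,p_j^2).
\]
This ring is an integral domain, and $(p_1+\dots+p_j)^2$ is a non-zero element of it. So $\Box$ is injective on $V^{\otimes j}$. The graded symmetric part of $V^{\otimes j}$ is the space of functions of order $j$ modulo field equations, which proves (\ref{box}).

We introduce antifields $z_i^*$, of dimension one minus that of $z^i$, and count them in the order. The Koszul differential is $\delta z_i^*=K_{ij}z^j$, $\delta z^i=0$. Since $\det K\neq0$, it has no homology on local functions of positive degree in the antifields.

The following \emph{reduction} passes from functions to functionals. Let $D$ be a linear differential on variables $z^I$, ordered so that $Dz^I$ contains only later variables. Introduce copies $\zeta^I$ on which $D$ acts in the same way. For a functional $Y$ of order $N$ put
\begin{equation}
Y'=\int\zeta^I\,Y_I,\qquad Y_I=\frac{\delta Y}{\delta z^I}.
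\end{equation}
The map $Y\mapsto Y'$ commutes with $D$, and setting $\zeta=z$ returns $NY$. So $Y$ is exact if $Y'$ is. If $Y'$ is closed, its first non-zero coefficient is a closed function of order $N-1$. If that function is exact, we can remove it by adding an exact term to $Y'$, which otherwise changes only later coefficients. Thus $Y$ is exact if every coefficient met in this way is exact.

\begin{lemma}\label{koszul}
A $\delta$-closed functional of order $N\geq3$ and of degree $r\geq1$ in the antifields is $\delta$-exact.
\end{lemma}

\begin{proof}
Apply the reduction with the antifields placed first. Each coefficient has positive antifield degree, and so is exact when closed, except for the coefficients $Y^i$ of $\zeta^*_i$ when $r=1$. In that case $\delta Y'=0$ gives $K_{ji}Y^i\approx0$, up to signs that depend only on the parity of the fields. Hence $\Box^qY^i\approx0$. By (\ref{box}), $Y^i\approx0$, which means that $Y^i$ is $\delta$-exact.
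\end{proof}

A transformation can be regarded as a functional linear in the antifields. It is a symmetry of $S^{(2)}$ when it is $\delta$-closed, and a trivial one when it is $\delta$-exact. So every symmetry of $S^{(2)}$ of order two or more is trivial.

\subsection{Cohomology}

One special functional will be needed. Put $\gamma_{ab}=\sqrt{\hat g}\,\hat g_{ab}$ and
\begin{equation}
\Omega=\int(\eta_{ab}+\gamma_{ab})\,\bc^a\bu^b,\qquad \Theta=\tau\Omega .
\end{equation}
We have $\bs\bc=\bu$ and $\bs\bu=0$, while $\pounds_{\bc}\,\bc=2\bu$ and $\pounds_{\bc}\,\bu=0$. The Lie derivative of a scalar density integrates to zero, so $\int(\bs\gamma_{ab})\bc^a\bu^b=-2\int\gamma_{ab}\bu^a\bu^b$. Therefore
\begin{equation}\label{Omega}
\bs\Omega=\int(\eta_{ab}-\gamma_{ab})\bu^a\bu^b=-\bar T+O(6),\qquad
\bar T=\int\Big(h_{ab}+\frac12\eta_{ab}h\Big)\bu^a\bu^b .
\end{equation}
In particular $\bs_0\bar T=0$. By (\ref{alg}), $\tau$ commutes with $s\bs$, and so
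\begin{equation}\label{Theta}
s\bs\,\Theta=-s_0\tau_0\bar T+O(6).
\end{equation}

The substitution $c\to\bc$, $\bc\to-c$ preserves $S^{(2)}$ and turns $s_0$ into $\bs_0$. So each statement about $s_0$ has a mirror image for $\bs_0$. Let $T$ be $\bar T$ with $\bu$ replaced by $u$, so that $s_0T=0$.

\begin{lemma}\label{coh}
Let $Y$ be a covariant functional of order $N\geq3$ with $s_0Y\approx0$.
\begin{itemize}
\item[(i)] If $Y$ has dimension two and negative ghost number, then $Y\approx s_0Z$.
\item[(ii)] If $Y$ has dimension one and ghost number $1$, then $Y\approx s_0Z$.
\item[(iii)] If $Y$ has dimension one and ghost number $3$, it is a multiple of $\int c\cdot u$. In particular it vanishes for $N>3$.
\item[(iv)] There is no $Z$ with $T\approx s_0Z$.
\end{itemize}
In (i) and (ii), $Z$ is covariant and its dimension is one less than that of $Y$.
\end{lemma}

\begin{proof}
Extend $s_0$ to the antifields so that $Q=\delta+s_0$ is the Batalin-Vilkovisky differential of the free theory. By Lemma \ref{koszul}, in order $N\geq3$ the cohomology of $Q$ on functionals equals the weak cohomology of $s_0$. The argument is the one in [13]. If $s_0Y+\delta Y_1=0$, then $s_0Y_1$ is $\delta$-closed and so equals $-\delta Y_2$, and so on. This produces a $Q$-cocycle $Y+Y_1+\dots+Y_N$. Conversely, a $Q$-cocycle with no antifield-independent part is exact, because its lowest term is $\delta$-closed and can be removed repeatedly.

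We undo the gauge fixing by the usual linear shift of the antifields, and discard the contractible pairs $(\bc,b)$ and $(b^*,\bc^*)$ [11]. The remaining variables, in the order required by the reduction, are $c^*_a,\ h^*_{ab},\ h_{ab},\ c_a$. They have ghost numbers $-2,-1,0,1$ and dimensions $1,1,0,0$.

On local functions, the cohomology of $Q$ is generated by $c_a$, by $\partial_{[a}c_{b]}$, and by the linearized curvature and its derivatives modulo the linearized Einstein equations. This is the result of [14, Section 3], combined with the acyclicity of the Koszul-Tate complex [11]. So a class of order $N-1\geq2$ has ghost number $N-1$ if its dimension is zero or one, and ghost number at least $1$ if its dimension is two.

If $Y$ has ghost number $G$ and dimension $d$, the four coefficients in the reduction have ghost number and dimension
\begin{equation}
(G+2,\,d-1),\qquad(G+1,\,d-1),\qquad(G,\,d),\qquad(G-1,\,d).
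\end{equation}
For $d=2$ and $G<0$ none of these carries a class, which proves (i).

For $d=1$, the first two classes would be a covariant vector and a covariant symmetric tensor made from two or more undifferentiated $c$'s. Both vanish. The last two require $N=G+1$ or $N=G$. This proves (ii). It also shows that $Y\approx s_0Z$ in case (iii) when $N\geq5$. The counting rule then gives $Z=0$, and also excludes a term $\int\Phi\cdot E$ of ghost number $3$. So $Y=0$.

For $N=3$ the only functional in (iii) is $\int c\cdot u$. For $N=4$ put $v_a=(\partial_ac_b)c^b$. After integration by parts,
\begin{equation}
Y=\int\big(a_1\,h\,c\cdot u+a_2\,h^{ab}c_au_b+a_3\,h^{ab}c_av_b\big).
\end{equation}
The only covariant current with four $c$'s and one derivative is $c^a(c\cdot u)$, and
\begin{equation}\label{div}
\partial_a\big(c^a\,c\cdot u\big)=(\partial\cdot c)\,c\cdot u+u^2+u\cdot v .
\end{equation}
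Using (\ref{div}) and $(s_0h_{ab})c^a=v_b-u_b$, we find
\begin{equation}\label{four}
s_0Y=\int\big[-(2a_1+a_2)\,u^2+(a_2-2a_1-a_3)\,u\cdot v+a_3\,v^2\big].
\end{equation}
If this vanishes weakly it vanishes identically, since $\int\Phi\cdot Mc$ with $\Phi$ of ghost number $3$ is excluded by the counting rule. The four expressions $(\partial\cdot c)\,c\cdot u$, $u^2$, $u\cdot v$ and $v^2$ are distinct non-zero contractions of six indices, and so are independent for $n\geq3$. Thus the integrand of (\ref{four}) is a multiple of (\ref{div}) only when it is zero. This gives $a_1=a_2=a_3=0$ and proves (iii).

Finally, suppose that $T$ is weakly exact. Then $T=QZ$, with $Z$ a covariant functional of the four remaining variables, of dimension one and ghost number $3$. By the counting rule $Z$ contains no antifield, so every term of $QZ$ contains $\partial_{(a}c_{b)}$ or one of its derivatives. Hence
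\[
\frac{\delta T}{\delta h^{ab}}=u_au_b+\frac12\eta_{ab}u^2
\]
must vanish when $c$ is a Killing vector with anticommuting parameters. Taking the trace, we would get $u_au_b=0$. But for a Killing vector $u_1u_1$ contains $2\,(c^2\partial_2c_1)(c^3\partial_3c_1)$, which is not zero. This proves (iv).
\end{proof}

The next lemma gives one step of the construction of $W$. Its proof alternates between the two differentials, as in [15].

\begin{lemma}\label{step}
Let $\Xi$ be a covariant functional of order $N\geq3$, dimension one and ghost number $-1$. Suppose that $s_0\bs_0\Xi\approx\mu\,s_0\tau_0\bar T$, where $\mu=0$ unless $N=5$. Then $\mu=0$, and
\begin{equation}\label{dec}
\Xi=\bs_0W_N+\int\Phi\cdot E+\nu\,\Theta^{(3)} .
\end{equation}
Here $W_N$ and $\Phi$ are covariant of dimension zero, and $\nu=0$ unless $N=3$.
\end{lemma}

\begin{proof}
We use Lemma \ref{coh} throughout. By (i) there is a $\Xi'$ of ghost number $-3$ with
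\begin{equation}\label{stair}
\bs_0\Xi-\mu\,\tau_0\bar T\approx s_0\Xi' .
\end{equation}
Apply $\bs_0$, and use $\bs_0\tau_0=\tau_0\bs_0-s_0$ and $\bs_0\bar T=0$. The result is $s_0(\mu\bar T+\bs_0\Xi')\approx0$. By (i), the bracket is weakly $s_0$ of a covariant functional of dimension one and ghost number $-5$. There are none, so $\mu\bar T+\bs_0\Xi'\approx0$.

The mirror of (iv) now gives $\mu=0$. The mirror of (iii) then gives $\Xi'=-\nu\,\Omega^{(3)}$, with $\nu=0$ unless $N=3$. Since $\bs_0\Omega^{(3)}=0$, we have $\bs_0\Theta^{(3)}=-s_0\Omega^{(3)}$. So (\ref{stair}) reads $\bs_0(\Xi-\nu\Theta^{(3)})\approx0$, and the mirror of (ii) gives (\ref{dec}).
\end{proof}

\section{Non-Linear Gauges}

We will now show that each of (A) and (B) implies (D). The first task is to remove the curvature and the freedom in the unknown symmetry.

\begin{lemma}\label{sym}
(a) A symmetry of $S$ with no linear part is trivial.

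(b) If (A) or (B) holds on some background, it holds in the flat model with the same $\Psi$.

(c) Let $\tilde S=S^{(2)}+O(3)$ be a functional in the flat model with a symmetry $X$. If a transformation $X^\circ$ has the same linear part as $X$ and $X^\circ\tilde S=O(N)$, then $(X^\circ\tilde S)^{(N)}\approx0$.
\end{lemma}

\begin{proof}
Define the weight of a transformation to be the largest amount by which it raises dimension. Commuting two derivatives, or differentiating a coefficient, lowers the dimension. So the terms of top dimension in an identity, with their coefficients frozen at a point $x$, give an identity in flat space. For functionals this is seen by first taking variational derivatives. The action $S$ has no linear term, and its dimension two part freezes to the action of the flat model.

Suppose that $X^{(j)}$, with $j\geq2$, has weight $e'$, and that $X^{(j)}S^{(2)}$ has dimension less than $e'+2$. Then the frozen top part of $X^{(j)}$ is a symmetry of the flat $S^{(2)}$. By Lemma \ref{koszul} it equals $\delta\Lambda_x$, with $\Lambda_x$ quadratic in the antifields. We choose $\Lambda_x$ by a fixed $O(n)$-equivariant linear map, so that its coefficients are smooth tensor fields. They define a functional $\Lambda$ on the curved background. Let $\delta_S$ be the Koszul differential of the full action. Subtracting the trivial symmetry $\delta_S\Lambda$ from $X$ lowers the weight of $X^{(j)}$ and leaves the lower orders unchanged.

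In (a), the lowest order part of $X$ annihilates $S^{(2)}$. Finitely many such subtractions remove it, and we continue order by order.

In (b), let $e$ be the weight of the linear part, so that $e=1$ for (A) and $e=0$ for (B). If all $X^{(i)}$ with $i<j$ have weight at most $e$, then
\[
X^{(j)}S^{(2)}=-\sum_{i<j}X^{(i)}S^{(j+2-i)}
\]
has dimension at most $e+2$. So the weight of $X^{(j)}$ can be lowered to $e$ or less. Once this has been done for every $j$, the part of $X$ of weight $e$, frozen at any point, is the required symmetry of the flat model.

In (c), put $Z=X-X^\circ$, so that $Z\tilde S=-X^\circ\tilde S=O(N)$. If $Z$ starts at an order $j<N-1$, then $j\geq2$ and $Z^{(j)}S^{(2)}=0$. By Lemma \ref{koszul} we can remove $Z^{(j)}$ by subtracting a trivial symmetry of $\tilde S$ from $X$. So we may assume that $Z=O(N-1)$, and then $(X^\circ\tilde S)^{(N)}=-Z^{(N-1)}S^{(2)}\approx0$.
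\end{proof}

\subsection{Anti-BRST symmetry}

Assume (A). By Lemma \ref{sym}(b) we may work in the flat model. We claim that for each $N\geq3$, after a change of antighost,
\begin{equation}\label{ind}
\Psi=\bs W+\nu\,\Theta+\Xi,\qquad\Xi=O(N),
\end{equation}
where $W$ is covariant of dimension zero, and $\nu=0$ unless $N$ is $4$ or $5$. For $N=3$ this is (\ref{W2}).

Suppose that (\ref{ind}) holds for some $N$. A change of antighost conjugates the symmetry in (A) without altering its linear part, so (A) still holds. By (\ref{Theta}),
\begin{equation}
-\bs S=\nu\,s\bs\,\Theta+s\bs\,\Xi=s_0\bs_0\Xi^{(N)}-\mu\,s_0\tau_0\bar T+O(N+1),
\end{equation}
where $\mu=\nu$ if $N=5$, and $\mu=0$ otherwise. Lemma \ref{sym}(c), with $X^\circ=\bs$, shows that the terms of order $N$ vanish weakly. Hence Lemma \ref{step} applies to $\Xi^{(N)}$. For $N=5$ it forces $\nu=0$, and for every $N$ it gives the decomposition (\ref{dec}).

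We add $W_N$ to $W$, and remove $\int\Phi\cdot E$ by a change of antighost, using (\ref{shift}). For $N=3$ the last term of (\ref{dec}) becomes the term $\nu\Theta$ of (\ref{ind}). This establishes (\ref{ind}) for $N+1$.

The changes of antighost have increasing order, so their composition is a well defined $U$, and $U\Psi=\bs W$ in the flat model. The variational derivatives of $U\Psi-\bs W$ are covariant and contain at most one derivative. Their vanishing is therefore an algebraic tensor identity in which no curvature appears, and it holds on every background. Thus (A) implies (D).

The term $\nu\Theta$ begins with a cubic $\bc\bc c$ coupling, like the term of the gauge fermion that separates the linear and Curci-Ferrari gauges of Yang-Mills theory. By (\ref{Theta}) it preserves $\bs$ through fourth order. What we have shown is that no change of the higher vertices, or of the transformation laws, can compensate for it at fifth order.

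\subsection{Ghost rotations}

Assume (B), and again pass to the flat model. The operators $\tau_0,\bar\tau_0,N_{gh}$ form an $sl(2)$ algebra. It acts on the finite dimensional space of covariant functionals of order $N$ and dimension two, and preserves the weakly vanishing ones.

Suppose that $S^{(2)},\dots,S^{(N-1)}$ are singlets. Lemma \ref{sym}(c), with $X^\circ=\tau_0$, gives $\tau_0S^{(N)}\approx0$. In a finite dimensional representation of $sl(2)$, a highest weight vector of weight zero is a singlet. By complete reducibility, $S^{(N)}$ is therefore a singlet plus a weakly vanishing term. A covariant field redefinition of order $N-1$, preserving dimension and ghost number, removes that term.

By induction there are variables, differing from the original ones by non-linear terms, in which $S$ is annihilated by $\bar\tau_0$. The commutator of this symmetry with the BRST symmetry is a symmetry with linear part $[\bar\tau_0,s_0]=\bs_0$. Returning to the original variables, we obtain (A) in the flat model. Thus (B) also implies (D).

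\section{Massive Gauges}

We will now close the circle of implications. Assume (C), so that $\sigma'S=-sI$. Then
\begin{equation}
\{s,\sigma'\}S=-s^2I+\sigma'sS=0 .
\end{equation}
The linear part of $\{s,\sigma'\}$ is $\{s_0,\sigma\}=\tau_0$, so (B) holds.

Now assume (D). The transformation $U^{-1}\bs U$ is a symmetry with linear part $\bs_0$, which gives (A). It is nilpotent and anticommutes with $s$. By Lemma \ref{sym}(a), any other anti-BRST symmetry differs from it by a trivial one.

To obtain (C) we may work with $US$, since $U$ commutes with $s$. Adding a multiple of the invariant $\int\sqrt{\hat g}$ to $W$ and dropping a constant, we can arrange that $W=W_2+O(3)$. Put
\begin{equation}
s_m=s+m^2\sigma,\qquad \bs_m=[\bar\tau,s_m]=\bs+m^2\bar\sigma,
\end{equation}
where $\bar\sigma b=\bc$ and $\bar\sigma$ annihilates the other fields. From (\ref{table}) and (\ref{alg}),
\begin{equation}\label{osp}
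s_m^2=m^2\tau,\qquad\bs_m^2=-m^2\bar\tau,\qquad\{s_m,\bs_m\}=-m^2N_{gh}.
\end{equation}
This is the $osp(1|2)$ algebra of the massive Yang-Mills model [10]. The massive action is
\begin{equation}\label{massive}
S_m=S_{cl}+(s_m\bs_m-m^2)W=S_{cl}+s\bs W-m^2(1+N_c)W,
\end{equation}
where $N_c$ counts the factors of $c$.

The functional $W$ does not contain $b$, and the counting rule gives $\tau W=0$. Hence
\[
s_mS_m=m^2(\tau\bs W-sW)=m^2\big([\tau,\bs]-s\big)W=0 .
\]
Each term on the right of (\ref{massive}) is also annihilated by $\bar\tau$, because $[\bar\tau,s\bs]=0$ and $\bar\tau$ annihilates all covariant functionals of dimension zero. So $\bs_mS_m=0$ as well. Thus (C) holds exactly in $m^2$, and the theorem is proved.

The choice $W=W_2$ shows that every pair $(k,\alpha)$ with $k\neq1$ occurs in some gauge with all four properties. Its mass term is
\begin{equation}
m^2\int\Big[\frac14(h^{ab}h_{ab}-kh^2)-\alpha\,\bc\cdot c\Big].
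\end{equation}
The functional proposed in [7] corresponds, up to normalization, to $k=0$.

\section{Landau Gauge}

We will finally apply the theorem to the Faddeev-Popov gauges
\begin{equation}\label{FP}
\Psi=\int\bc^a\Big(\mathcal G_a+\frac\alpha2b_a\Big),
\end{equation}
where $\mathcal G_a=F_a+O(2)$ is any covariant function of $h_{ab}$ with one derivative. For a covariant scalar $w(H)$, define $\mathcal D_a[w]$ by $\bs\int w=\int\bc^a\mathcal D_a[w]$. The equation $\mathcal D_a[w]=0$ says that $\int w$ is stationary along the gauge orbit.

\emph{The gauge (\ref{FP}) has the properties (A)--(D) if and only if}
\begin{equation}\label{landau}
\alpha=0\qquad\text{and}\qquad A_a{}^b(H)\,\mathcal G_b=\mathcal D_a[w]
\end{equation}
\emph{for some $w$ and some covariant matrix $A=1+O(1)$.}

If (\ref{landau}) holds, the change of antighost $\bc^b\to\bc^aA_a{}^b$ gives (D) with $W=\int w$. Conversely, let $U\Psi=\bs W$ with $W=W_2+O(3)$, and look at the cubic $\bc\bc c$ terms in flat space. There are none on the left, by (\ref{shift}). On the right, those from $\bs_0W^{(3)}$ contain $\partial_{(a}\bc_{b)}$, and those from $W_2$ are
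\begin{equation}
\frac\alpha2\int\big(\bu\cdot c-\bc\cdot[c,\bc]\big).
\end{equation}
Take $c$ arbitrary with compact support, and let $\bc$ be a Killing vector with anticommuting parameters. The terms from $W^{(3)}$ vanish, and integration by parts gives $\int\bc\cdot[c,\bc]=2\int\bu\cdot c$. We are left with $\alpha\int\bu\cdot c=0$. Since $\bu$ does not vanish on the Killing vectors, $\alpha=0$. Setting $c=b=0$ in $U\Psi=\bs W$ then gives the second condition in (\ref{landau}).

As an illustration, take the linear condition $\mathcal G_a=F_a$ used in [7]. Let the cubic part of $w$ be $x_1\tr H^3+x_2\,h\tr H^2+x_3h^3$, and let $A=1+y_1H+y_2h+\cdots$. At second order, (\ref{landau}) reads
\begin{align}
y_1h_a{}^bF_b+y_2hF_a={}&(1-6x_1)\,\partial^b(h_{ac}h^c{}_b)-(k+4x_2)\,\partial^b(h\,h_{ab})\nonumber\\
&-\Big(\frac12+4x_2\Big)h^{bc}\partial_ah_{bc}+\Big(\frac k2-12x_3\Big)h\,\partial_ah .
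\end{align}
The coefficients of $h^{bc}\partial_bh_{ac}$, $h_{ab}\partial_ch^{bc}$, $h_{ab}\partial^bh$ and $h^{bc}\partial_ah_{bc}$ give in turn $6x_1=1$, $y_1=0$, $4x_2=-k$ and $k=\frac12$. For that value, $w=-\frac12h$ and $A=1$ solve (\ref{landau}) exactly, and we recover the gauge of [8]. Thus the invariance of all linear gauges stated in [7] does not hold, and it cannot be restored by correcting the non-linear terms of the transformations.

\section{Conclusion}

We have classified the covariant two-derivative gauges of Einstein gravity that have an anti-BRST symmetry. Up to a change of antighost they are exactly the double exact gauges $s\bs W$, where $W$ is built from the scalars $\tr H^j$ and $\bc H^jc$. The same gauges, and no others in this class, have a ghost rotation symmetry or admit a Curci-Ferrari mass. The answer does not depend on the background, and the anti-BRST symmetry is unique up to trivial symmetries.

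In this respect gravity is more rigid than Yang-Mills theory. The second parameter of Baulieu and Thierry-Mieg has no gravitational counterpart, and the Faddeev-Popov procedure gives an anti-BRST invariant action only in a Landau gauge that makes a local functional stationary along the orbits.

These results concern the gauge-fixed action as a formal power series in the fields. We have not treated higher-derivative, non-covariant or parity-odd gauges, nor have we examined anomalies or the unitarity of the massive models.

\section{References}
\begin{enumerate}
\item C. Becchi, A. Rouet and R. Stora, Ann. Phys. \textbf{98}, 287 (1976); I. V. Tyutin, Lebedev preprint FIAN 39 (1975)
\item G. Curci and R. Ferrari, Nuovo Cim. \textbf{A32}, 151 (1976); Phys. Lett. \textbf{B63}, 91 (1976)
\item I. Ojima, Prog. Theor. Phys. \textbf{64}, 625 (1980)
\item L. Baulieu and J. Thierry-Mieg, Nucl. Phys. \textbf{B197}, 477 (1982)
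\item I. A. Batalin, P. M. Lavrov and I. V. Tyutin, J. Math. Phys. \textbf{31}, 1487 (1990)
\item R. Delbourgo, P. D. Jarvis and G. Thompson, Phys. Lett. \textbf{B109}, 25 (1982); Phys. Rev. \textbf{D26}, 775 (1982)
\item M. Faizal, BRST and Anti-BRST Symmetries in Perturbative Quantum Gravity, arXiv:1010.1143
\item J. Gibbons, A. Higuchi and W. C. C. Lima, Infrared problem in the Faddeev-Popov ghost propagator in perturbative quantum gravity in de Sitter spacetime, arXiv:2101.07268
\item D. Prinz, arXiv:2206.00780; arXiv:2207.07593; arXiv:2303.14160
\item L. von Smekal, M. Ghiotti and A. G. Williams, Phys. Rev. \textbf{D78}, 085016 (2008), arXiv:0807.0480
\item M. Henneaux and C. Teitelboim, Quantization of Gauge Systems, Princeton University Press (1992)
\item H. Weyl, The Classical Groups, Princeton University Press (1946)
\item G. Barnich, M. Henneaux, T. Hurth and K. Skenderis, Cohomological analysis of gauged-fixed gauge theories, arXiv:hep-th/9910201
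\item N. Boulanger, T. Damour, L. Gualtieri and M. Henneaux, Inconsistency of interacting, multi-graviton theories, arXiv:hep-th/0007220
\item Ph. Gr\'egoire and M. Henneaux, Hamiltonian BRST-anti-BRST Theory, arXiv:hep-th/9209062
\end{enumerate}

\end{document}
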